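\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}
\title{\sc Differential Transcendence of\\ Classes Generated by Restricted Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Homberger, Pantone, Shar, and Vatter conjectured that four small permutation classes generated by $\C$-machines have generating functions that satisfy no algebraic differential equation. We prove this for three of them: $\Av(4123,4231,4312)$, $\Av(4123,4312)$, and $\Av(4123,4231)$. For the fourth, $\Av(4231,4321)$, we prove the weaker statement that the generating function is not D-finite.
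\end{abstract}

\section{Introduction}

\subsection{History and context}

Noonan and Zeilberger~\cite{NZ} conjectured that the generating function of a finitely based permutation class is always D-finite. Garrabrant and Pak~\cite{GP} refuted this using classes with enormous bases. Shortly afterward Albert, Homberger, Pantone, Shar, and Vatter~\cite{AHPSV} proposed four much smaller counterexamples,
\[
\Av(4123,4231,4312),\quad \Av(4123,4312),\quad \Av(4123,4231),\quad \Av(4231,4321).
\]
Using their $\C$-machines they computed between 600 and 5,000 terms for each class, and they conjectured that none of the four generating functions is even differentially algebraic~\cite[Conjectures 5.3 and 5.4]{AHPSV}. The conjecture for the first class is restated in Vatter's problem collection~\cite{V}. Up to symmetry, every other class defined by three patterns of length four has an algebraic generating function; see Callan, Mansour, and Shattuck~\cite{CMS}. For the place of the other three among the $2\times4$ classes, see Miner and Pantone~\cite{MP}.

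The closest earlier work is that of Zinn-Justin~\cite{ZJ}. He solved $q$-difference equations for the first two classes, found their asymptotics, and proved that their generating functions are not D-finite by exhibiting infinitely many singularities. He also reports that Bousquet-M\'elou, Bouvel, and Pantone have announced exact formulas for a symmetry of the first class. Infinitely many singularities do not rule out a nonlinear equation, and neither does a natural boundary, as theta functions show. We know of no earlier proof of differential transcendence for any of the four classes, or of non-D-finiteness for the last two.

\subsection{Concepts and definitions}

Throughout, $f$ denotes the generating function of the class under discussion, with the empty permutation included. A function is \emph{differentially algebraic} if it satisfies a nontrivial polynomial equation in the variable, the function, and its derivatives. It is \emph{D-finite} if the equation can be taken to be linear. The differentially algebraic germs form a field and the D-finite germs form a ring. Both contain the algebraic functions, and both properties survive algebraic changes of variable and analytic continuation. We write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$.

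The $\C$-machine reads $12\cdots n$ and has a container whose contents must always be order isomorphic to a member of $\C$. A \emph{bypass} outputs the next input entry, a \emph{push} inserts that entry somewhere in the container, and a \emph{pop} outputs the leftmost entry of the container. By \cite[Theorem 1.1]{AHPSV}, the $\Av(B)$-machine generates $\Av(\{1\ominus\beta:\beta\in B\})$. Our four classes therefore come from the containers $\Av(123,231,312)$, $\Av(123,312)$, $\Av(123,231)$, and $\Av(231,321)$.

\subsection{The main results}

\begin{theorem}\label{thm-DA}
The generating functions of $\Av(4123,4231,4312)$, $\Av(4123,4312)$, and $\Av(4123,4231)$ are not differentially algebraic.
\end{theorem}

\begin{theorem}\label{thm-DF}
The generating function of $\Av(4231,4321)$ is not D-finite.
\end{theorem}

Theorem~\ref{thm-DA} proves Conjecture 5.3 of \cite{AHPSV} and two of the three cases of Conjecture 5.4. Theorem~\ref{thm-DF} falls short of the remaining case, which we leave open. Together they show that all four classes are counterexamples to the Noonan--Zeilberger Conjecture.

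\subsection{Operation of the machines}\label{sec-operation}

A \emph{run} is a finite sequence of legal operations, starting from an empty container, in which no pop immediately follows a push. Runs that end with an empty container are in bijection with the permutations generated~\cite[Section 1.4]{AHPSV}. Indeed, in such a run the bypassed entries are exactly the left-to-right maxima, so the run can be read off from its output. A run is \emph{ready} if it does not end with a push. The variable $x$ marks output entries.

Two functions occur repeatedly:
\[
\Delta(b)=b-b^2-x,\qquad \varphi(b)=\frac{x}{1-x/(1-b)}.
\]
As in \cite{ZJ}, we turn $\varphi$ into a dilation. Put
\[
x=\frac{q}{(1+q)^2},\qquad b(t)=\frac{q(1-t)}{(1+q)(1-qt)}\in q\Z[t][[q]].
\]
Then for $b=b(t)$ we have
\begin{equation}\label{eq-param}
1-b=\frac{1-q^2t}{(1+q)(1-qt)},\qquad \varphi(b)=b(q^2t),\qquad \frac{\Delta(b)}{b}=\frac{-(1-q)^2t}{(1+q)(1-t)(1-qt)}.
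\end{equation}

\subsection{Structure of the paper}

Section~\ref{sec-criterion} shows that a differentially algebraic function cannot have a natural boundary at which it is also smooth. In Section~\ref{sec-three} we solve three machines and find such a boundary for each. The fourth machine, which we cannot solve, is treated in Section~\ref{sec-fourth} by an arithmetic argument.

\section{Smooth natural boundaries}\label{sec-criterion}

Let $D$ be a small open disc centered on the unit circle, and let $U=D\cap\{|q|<1\}$. By \emph{the arc} we mean $D\cap\{|q|=1\}$. A \emph{Stolz angle} at a point $\xi$ of the arc is a set $\{q:|q|<1,\ |q-\xi|\le C(1-|q|)\}$. Call $F$ \emph{smooth at $\xi$} if $F$ and each of its derivatives have finite limits as $q\to\xi$ in every Stolz angle. Stolz angles are convex, so it suffices that each derivative be bounded near $\xi$ in each of them.

We use the Luzin--Privalov uniqueness theorem~\cite[Chapter 8]{CL}: a function meromorphic in $U$ that tends to $0$ in every Stolz angle at each point of a set of positive measure is identically zero.

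\begin{proposition}\label{prop-criterion}
Let $F$ be meromorphic in $U$ and smooth at almost every point of the arc. Suppose that $F$ does not extend holomorphically to a neighborhood of any point of the arc. Then $F$ satisfies no equation $P(q,F,F',\dots,F^{(k)})=0$ in which $P(q,y_0,\dots,y_k)$ is a nonzero polynomial in $y_0,\dots,y_k$ with coefficients holomorphic in $D$.
\end{proposition}

\begin{proof}
Suppose otherwise, and choose $P$ with $k$ minimal and then of minimal degree in $y_k$. By minimality, $S=(\partial P/\partial y_k)(q,F,\dots,F^{(k)})$ is not identically zero. By the Luzin--Privalov theorem there is a point $\xi$ at which $F$ is smooth and the limit of $S$ is nonzero.

Near the limit of $(q,F,\dots,F^{(k)})$ at $\xi$, the implicit function theorem rewrites $P=0$ as $y_k=\Omega(q,y_0,\dots,y_{k-1})$ with $\Omega$ holomorphic. Hence $F^{(k)}=\Omega(q,F,\dots,F^{(k-1)})$ near $r\xi$ for all $r<1$ close to $1$. The initial data at $r\xi$ converge as $r\to1$. Cauchy's existence theorem therefore extends $F$ to a disc about $r\xi$ whose radius does not depend on $r$. For $r$ close to $1$ this disc contains $\xi$, a contradiction.
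\end{proof}

To verify smoothness we must control small divisors. For almost every $\xi$ on the unit circle there is a $c>0$ with $|1-\xi^k|\ge ck^{-2}$ for all $k\ge1$. Fix such a $\xi$. Call a series $\sum c_n(q)z^n$, with coefficients holomorphic in the unit disc, \emph{tame} if
\[
\sum_n\theta^n\sup_{\Sigma}|c_n^{(j)}|<\infty
\]
for every $j\ge0$, every $0<\theta<1$, and every Stolz angle $\Sigma$ at $\xi$. A tame series is holomorphic for $|q|,|z|<1$. If $z(q)$ is holomorphic near $\xi$ and $|z(\xi)|<1$, then $\sum c_n(q)z(q)^n$ is smooth at $\xi$.

\begin{lemma}\label{lem-tame}
Tame series are closed under sums, products, and exponentials. They are also closed under multiplying $c_n$ by $q^{an}$ or $q^{n(n-1)}$, and under dividing $c_n$ by $1-q^{an+b}$. Here $a,b$ are nonnegative integers, and in the last case $an+b\ge1$ whenever $c_n\ne0$.
\end{lemma}

\begin{proof}
The norms $\sum_n\theta^n\sum_{i\le j}\sup_\Sigma|c_n^{(i)}|/i!$ are submultiplicative, which gives the first claim. In a Stolz angle,
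\[
|q^k-\xi^k|\le|q-\xi|\sum_{i<k}|q|^i\le C(1-|q|^k)\le C|1-q^k|,
\]
so $|1-q^k|\ge ck^{-2}/(1+C)$. Thus each derivative of each of the listed multipliers is bounded on $\Sigma$ by a polynomial in $n$.
\end{proof}

For example, $\sum_n z^n/(q;q)_n=\exp\sum_{k\ge1}z^k/(k(1-q^k))$ is tame. The use of this identity near the unit circle is due to Hardy and Littlewood~\cite{HL}.

\section{Three differentially transcendental classes}\label{sec-three}

For each of the first three machines, let $f+F(b)$ count the runs that end with a decreasing container, where $b$ marks its size and $F(0)=0$. Let $\operatorname{Ret}(b)$ count those whose last operation is a pop from a container that was not decreasing. The ready runs with a decreasing container are counted by $(1-b)(f+F)$, so
\[
(1-b)(f+F)=1+x(f+F)+\frac xb\bigl((1-b)(f+F)-f\bigr)+\operatorname{Ret}(b).
\]
This simplifies to
\begin{equation}\label{eq-common}
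\frac{\Delta(b)}{b}F(b)=1-(1-b)f+\operatorname{Ret}(b).
\end{equation}

Suppose the container is decreasing of size $n$ and we push just after its $i$th entry, where $i\ge1$. In the $\Av(123,312)$-machine every $i\le n$ is allowed. Until those $i$ entries have been popped, every push must then go immediately left of the current maximum. The intervening operations split into pops and \emph{blocks}, where a block is a possibly empty sequence of pushes followed by a bypass. The first block contains the initial push and has weight $xb/(1-b)$. Each pop, together with the other blocks just before it, has weight $\varphi(b)$. Thus $b^n$ contributes
\begin{equation}\label{eq-excursion}
\frac{xb}{1-b}\,\varphi(b)^i\,b^{n-i}
\end{equation}
to $\operatorname{Ret}(b)$. The $\Av(123,231,312)$-machine behaves in the same way, except that only $i=n$ is allowed.

\subsection{$\Av(4123,4231,4312)$}

Here $\operatorname{Ret}(b)=\frac{xb}{1-b}F(\varphi(b))$. Put
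\[
z=\frac{q^3}{(1-q)(1-q^2)},\qquad a_n=\sum_{k\ge0}\frac{(-q^nz)^kq^{k(k-1)}}{(q;q)_k},\qquad K=\frac{a_1}{a_0}.
\]
The $a_n$ are holomorphic in the unit disc and satisfy
\begin{equation}\label{eq-RR}
a_n=a_{n+1}-q^nz\,a_{n+2},
\end{equation}
so $K$ is a Rogers--Ramanujan continued fraction. A formula for $f$ in terms of the same series appears in \cite[Section 3]{ZJ}. We include a short derivation of the form we need.

\begin{proposition}\label{prop-first}
We have $f=1+q+q^3K/(1-q-q^2K)$.
\end{proposition}

\begin{proof}
Let $G(t)=F(b(t))/(1-t)=\sum g_nt^n$, so that $g_n\in\Z[[q]]$. By \eqref{eq-param}, equation \eqref{eq-common} becomes
\begin{equation}\label{eq-G}
(1-t)(1-qt)G(q^2t)+\frac qz\,tG(t)=\frac{1+q}{q^2}\bigl((1-q^2t)f-(1+q)(1-qt)\bigr).
\end{equation}
For $n\ge1$, the coefficient of $t^{n+1}$ gives
\[
(1-zq^{2n-1}-zq^{2n})g_n+zq^{2n+1}g_{n+1}+zq^{2n-2}g_{n-1}=0.
\]
Three applications of \eqref{eq-RR} show that $\hat g_n=(-z)^nq^{n(n-1)}a_{2n+1}$ satisfies the same recurrence. The series $w_n=g_n\hat g_{n-1}-g_{n-1}\hat g_n\in\Z[[q]]$ then satisfy $w_n=q^3w_{n+1}$, so $w_1=0$. Hence
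\[
g_1=-\frac{za_3}{a_1}\,g_0=\frac1q\Bigl(1-\frac{K-1}{zK}\Bigr)g_0.
\]
The coefficients of $t^0$ and $t^1$ in \eqref{eq-G} now give $(f-1-q)\bigl(q/(zK)-1+q^2\bigr)=q(1-q^2)$, which is the stated formula.
\end{proof}

\begin{theorem}
The generating function of $\Av(4123,4231,4312)$ is not differentially algebraic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-first}, $K\in\Q(q,f)$, so it suffices to apply Proposition~\ref{prop-criterion} to $K$. Since $|z|=8^{-1/2}$ at $q=i$, we may take $D$ centered at $i$ with $0<|z|<1$ on $D$. By Lemma~\ref{lem-tame}, $a_0$ and $a_1$ are smooth at almost every point of the arc. The limit of $a_0$ is almost everywhere nonzero by the Luzin--Privalov theorem, so $K$ is smooth almost everywhere.

Suppose that $K$ extends to a bounded holomorphic function on a small disc $D'$ centered on the arc. Define holomorphic functions on $D'$ by
\[
k_0=1,\qquad k_1=K,\qquad k_{n+2}=\frac{k_{n+1}-k_n}{q^nz}.
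\]
The subharmonic functions $u_n=n^{-2}\log|k_n|$ are uniformly bounded above on $D'$.

If $|q|<1$ and $a_0(q)\neq0$, then $k_n=a_n/a_0\to1/a_0$, so $u_n(q)\to0$. If $|q|>1$, then $m_n=\max(|k_n|,|k_{n+1}|)$ satisfies $m_{n+2}\le M|q|^{-n}m_n$ for a constant $M$, so $\limsup u_n(q)\le-\frac14\log|q|<0$.

Choose a closed disc in $D'$ that meets $\{|q|>1\}$ and whose center $q_1$ satisfies $|q_1|<1$ and $a_0(q_1)\ne0$. By the submean inequality and Fatou's lemma, $\lim u_n(q_1)=0$ is at most the mean of $\limsup u_n$ over the boundary of this disc. That mean is negative, a contradiction.
\end{proof}

\subsection{$\Av(4123,4312)$}

Put
\[
\delta=-\frac{\Delta(b)}{xb}=\frac{(1-q)(1-q^2)t}{q(1-t)(1-qt)}.
\]
Summing \eqref{eq-excursion} over $i$ gives $\operatorname{Ret}(b)=(x/\delta)(F(\varphi(b))-F(b))$, so \eqref{eq-common} reads
\[
F(\varphi(b))=(1-\delta^2)F(b)-\frac\delta x\bigl(1-(1-b)f\bigr).
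\]
Let $\tau=-q+\cdots\in\Z[[q]]$ be the root of
\begin{equation}\label{eq-tau}
q^2\tau^2+(1-2q-2q^2+q^3)\tau+q=0.
\end{equation}
Then
\[
1-\delta=\frac{(1-t/q)(1-q^2t)}{(1-t)(1-qt)},\qquad 1+\delta=\frac{(1-t/\tau)(1-q\tau t)}{(1-t)(1-qt)}.
\]
The factor $1-\delta$ can be removed by passing to
\[
W(t)=\frac1{1-q}\Bigl(1-\frac{qf}{1+q}+\frac{x(t-q)F(b(t))}{1-t}\Bigr)\in\Z[t][[q]],
\]
which satisfies $(1+\delta)W(t)-W(q^2t)=\delta/(1-q^2t)$. Equivalently,
\begin{equation}\label{eq-W}
\cL_\tau W:=(\tau-t)(1-q\tau t)W(t)-\tau(1-t)(1-qt)W(q^2t)=-\frac{(1-\tau)(1-q\tau)t}{1-q^2t}.
\end{equation}
Since $W(q)\in\Q(q,f)$, it suffices to study $W(q)$.

Now regard $\tau$ as an indeterminate. We claim that \eqref{eq-W} has a solution $W_\tau\in\Z[t][[q,\tau]]$. Write it as $(t-\tau)(1-q\tau t)W(t)=G(t)$, where
\[
G(t)=\frac{(1-\tau)(1-q\tau)t}{1-q^2t}-\tau(1-t)(1-qt)W(q^2t).
\]
The map $W\mapsto(G(t)-G(\tau))/((t-\tau)(1-q\tau t))$ is a $\tau$-adic contraction, and setting $t=0$ shows that its fixed point has $G(\tau)=0$. This proves the claim. Because $\cL_\tau\equiv-t$ modulo $\tau$, the solution is unique, both here and after specializing $\tau$ to the root of \eqref{eq-tau}. So $W(q)$ is the specialization of $y(\tau)=W_\tau(q)\in\Z[[q,\tau]]$.

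We need two expressions for $y$. The first will give smoothness and the second will locate singularities.

\begin{proposition}\label{prop-second}
Let
\begin{align*}
H(\tau)&=(1-\tau)(1-q\tau)\exp\Bigl(-2\sum_{k\ge1}\frac{q^k\tau^k}{k(1+q^k)}\Bigr),\\
\beta(\tau)&=\frac1{1-q^2\tau}+\frac{q^4\tau(1-\tau)(1-q\tau)^2}{(1-q^2\tau)^3(1-q^3\tau)},
\end{align*}
and write $\beta/H=\sum e_n(q)\tau^n$. As formal power series in $\tau$,
\begin{align}
y(\tau)&=H(\tau)\sum_{n\ge0}\frac{e_n\tau^n}{1-q^{2n+3}}\label{eq-y1}\\
&=(1-\tau)(1-q\tau)\sum_{n\ge0}\frac{(-\tau)^nq^{2n+1}(q;q)_{2n}}{(1-q^{2n+3})\prod_{j=0}^n(q^{2j+1}-\tau)(1-q^{2j+2}\tau)}.\label{eq-y2}
\end{align}
\end{proposition}

\begin{proof}
Applying \eqref{eq-W} at $t=q,q^3,q^5,\dots$ in turn gives \eqref{eq-y2}. For \eqref{eq-y1}, put $r(t)=(t-q^2\tau)/(1-q\tau t)$ and $V=(1-q\tau)W_{q^2\tau}+q\tau$. Directly from \eqref{eq-W},
\[
\cL_\tau1=-(1-\tau)(1-q\tau)t,\qquad
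\cL_\tau(rV)=\frac{t-\tau}{1-q^3\tau t}\,\cL_{q^2\tau}V=-\frac{(1-q^2\tau)(1-q^3\tau)\,t(t-\tau)}{1-q^2t}.
\]
It follows that
\[
\frac1{1-q^2\tau}+\frac{q^2(1-\tau)(1-q\tau)}{(1-q^2\tau)^2(1-q^3\tau)}\,rV
\]
solves \eqref{eq-W}, and so equals $W_\tau$. Setting $t=q$ gives
\[
y(\tau)=\beta(\tau)+q^3\frac{(1-\tau)(1-q\tau)^3}{(1-q^2\tau)^3(1-q^3\tau)}\,y(q^2\tau)=\beta(\tau)+q^3\frac{H(\tau)}{H(q^2\tau)}\,y(q^2\tau).
\]
Divide by $H(\tau)$ and compare coefficients.
\end{proof}

\begin{theorem}
The generating function of $\Av(4123,4312)$ is not differentially algebraic.
\end{theorem}

\begin{proof}
Since $1/(1+q^k)=(1-q^k)/(1-q^{2k})$, Lemma~\ref{lem-tame} and \eqref{eq-y1} show that $y$ is a tame series in $\tau$ for almost every $\xi$. On the segment from $0$ to $i$ we have $|1-2q-2q^2+q^3|\ge1+2|q|^2>|q|+|q|^2$. By Rouch\'e's theorem, the root $\tau(q)$ of \eqref{eq-tau} is holomorphic with $|\tau(q)|<1$ near this segment. Thus $W(q)=y(\tau(q))$ continues to $U$ for a small disc $D$ centered at $i$, and it is smooth at almost every point of the arc.

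Let $\zeta$ be a point of the arc that is a primitive $m$th root of unity with $m\ge3$ odd, and let $q\to\zeta$ radially. Then $|1+q^k|$ is bounded away from zero uniformly in $k$, and $|1-q^m|\le m|1-q^{2n+3}|$ for all $n$. By \eqref{eq-y1}, $(1-q^m)y(\tau)$ is uniformly bounded on compact subsets of $|\tau|<1$. Its limit may therefore be computed coefficientwise, and the convergence is locally uniform in $\tau$.

We compute it from \eqref{eq-y2}. Only terms with $m\mid2n+3$ can contribute, and in all but the first of them $(q;q)_{2n}$ vanishes at $\zeta$. With $n=(m-3)/2$, the limit is
\[
\frac{(1-\tau)(1-\zeta\tau)(-\tau)^n\zeta^{-2}(\zeta;\zeta)_{m-3}}{\prod_{j=0}^n(\zeta^{2j+1}-\tau)(1-\zeta^{2j+2}\tau)}.
\]
This is nonzero for $0<|\tau|<1$, and in particular at $\tau(\zeta)$. So $W(q)$ is unbounded at $\zeta$. Such points are dense in the arc, and Proposition~\ref{prop-criterion} applies.
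\end{proof}

\subsection{$\Av(4123,4231)$}

The $\Av(123,231)$-machine also leaves a decreasing container only through $i=n$. It then has one additional option, a push at the left end. The entries pushed there form a stack, and while this stack is nonempty every push must go on top of it. So a block now ends with either a bypass or a complete excursion of the stack. The weight $E$ of such an ending satisfies $E=x+xE/(1-E)$, that is, $x=E(1-E)$. Equation \eqref{eq-common} becomes
\begin{equation}\label{eq-third}
\frac{(b-E)(1-E-b)}{b}F(b)=1-(1-b)f+\frac{Eb}{1-b}F(\psi(b)),\qquad \psi(b)=\frac{x(1-b)}{1-E-b}.
\end{equation}
The fixed points of $\psi$ are the roots $b_-=E+\cdots$ and $b_+=1+\cdots$ of $b^2-(1-E^2)b+x$. Define
\[
\mu=\frac{1-E-b_+}{E^2},\qquad \nu=\frac{1-E-b_-}{E^2},\qquad p=\frac\mu\nu,\qquad \lambda=\frac{b_-}{b_+},\qquad v=\frac{1-E}{E}.
\]
Then $\mu+\nu=v^2$ and $\mu\nu=v(1+v)$, so $\mu\neq1$. As $E\to0$ we have $\mu\to1$, $p\sim E^2$, and $\lambda\sim E$.

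\begin{proposition}\label{prop-third}
The series $\displaystyle L=\sum_{n\ge1}\frac{(\mu p)^n}{1-\lambda p^n}$ belongs to $\Q(E,b_-,f)$.
\end{proposition}

\begin{proof}
We use the identities
\begin{equation}\label{eq-psi}
\psi(b)-E=\frac{E^2b}{1-E-b},\qquad \psi(b)-b_\pm=\frac{xE(b-b_\pm)}{(1-E-b)(1-E-b_\pm)}.
\end{equation}
Let $V(b)=(b-E)(b_+-b)F(b)/b$. Multiplying \eqref{eq-third} by $(b_+-b)/(1-E-b)$ gives $V(b)=\rho(b)+\mu V(\psi(b))$, where
\[
\rho(b)=\frac{(b_+-b)(1-(1-b)f)}{1-E-b}=fb+\frac{Ef-1}{1-E}\,\mu\psi(b)+\text{(a term free of $b$)}.
\]
In particular $V(b_-)=\rho(b_-)/(1-\mu)$. Also $V(E)=0$, and the iterates $\psi^n(E)$ converge to $b_-$ in $\Z[[E]]$. With $\Lambda=\sum_{n\ge0}\mu^n(\psi^n(E)-b_-)$, iterating from $b=E$ gives
\[
-\frac{\rho(b_-)}{1-\mu}=f\Lambda+\frac{Ef-1}{1-E}(\Lambda-E+b_-).
\]
The coefficient of $\Lambda$ is $(f-1)/(1-E)\ne0$, so $\Lambda\in\Q(E,b_-,f)$.

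By \eqref{eq-psi}, applying $\psi$ multiplies $(b-b_-)/(b-b_+)$ by $p$. Since $E=\psi(0)$, we get $\psi^n(E)-b_-=(b_--b_+)\lambda p^{n+1}/(1-\lambda p^{n+1})$. Hence $\Lambda=(b_--b_+)\lambda L/\mu$.
\end{proof}

\begin{theorem}
The generating function of $\Av(4123,4231)$ is not differentially algebraic.
\end{theorem}

\begin{proof}
We continue $L$ from $v=\infty$ through the quadrant $0<\arg v<\pi/2$. There $p+2+1/p=v^3/(1+v)$ has argument in $(0,3\pi/2)$, so it is not in $[0,4]$. Hence $\mu,p,\lambda$ are holomorphic in the quadrant and $|p|<1$. The identities
\[
L=\sum_{k=1}^N\frac{\lambda^{k-1}\mu p^k}{1-\mu p^k}+\lambda^N\sum_{n\ge1}\frac{(\mu p^{N+1})^n}{1-\lambda p^n}\qquad(N\ge0)
\]
continue $L$ meromorphically to the whole quadrant. No denominator vanishes identically, since each equals $1$ at $E=0$.

For real $v\in(0,1/5)$ the numbers $\mu,\nu$ are nonreal complex conjugates, and so are $b_\pm$. Thus $|p|=|\lambda|=1$ and $|\mu|^2=v(1+v)<1/4$. Work near a point of this interval where $dp/dv\ne0$, so that $p$ is a local coordinate and $|\mu p|<1/2$. Write $p=e^{i\theta}$ and $\lambda=e^{i\sigma(\theta)}$, where $\sigma$ is holomorphic and is real for real $\theta$. The quadrant corresponds to $\im\theta>0$.

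Choose $n_0>2\sup|\sigma'|$. The terms of $L$ with $n<n_0$ are algebraic, so it suffices to apply Proposition~\ref{prop-criterion} to
\[
L_0=\sum_{n\ge n_0}\frac{(\mu p)^n}{1-e^{i\omega_n(\theta)}},\qquad \omega_n(\theta)=n\theta+\sigma(\theta).
\]
Here $|\omega_n'|\le2n$ and $\operatorname{Re}\omega_n'\ge n/2$, so $\im\omega_n\ge\frac n2\im\theta$ for $\im\theta\ge0$. In particular $L_0$ is holomorphic for $\im\theta>0$.

If $\xi$ is real and $|\theta-\xi|\le C\im\theta$, then integrating along the segment from $\xi$ to $\theta$ gives
\[
|e^{i\omega_n(\theta)}-e^{i\omega_n(\xi)}|\le4C(1-e^{-\frac n2\im\theta})\le4C|1-e^{i\omega_n(\theta)}|.
\]
By the Borel--Cantelli lemma, for almost every $\xi$ there is a $c>0$ with $|1-e^{i\omega_n(\xi)}|\ge cn^{-2}$ for all $n\ge n_0$. At such a $\xi$ we get $|1-e^{i\omega_n(\theta)}|\ge cn^{-2}/(1+4C)$. Each derivative of the $n$th term is then at most $2^{-n}$ times a polynomial in $n$, so $L_0$ is smooth at $\xi$.

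The real $\xi$ with $e^{i\omega_n(\xi)}=1$ for some $n\ge n_0$ are dense. At such a point, dominated convergence gives
\[
\lim_{\varepsilon\downarrow0}\varepsilon L_0(\xi+i\varepsilon)=\sum_{n\ge n_0:\ e^{i\omega_n(\xi)}=1}\frac{(\mu p)^n}{n+\sigma'(\xi)}.
\]
Since $|\mu p|<1/2$, the first term is larger in modulus than the sum of the others. So $L_0$ is unbounded at a dense set of points, and Proposition~\ref{prop-criterion} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm-DA}.

\section{The $\Av(231,321)$-machine}\label{sec-fourth}

We now prove Theorem~\ref{thm-DF}. We first show that $f$ lies in a quadratic extension of a field of functions meromorphic in the unit $q$-disc. A theorem of P\'olya then shows that if $f$ is D-finite, it lies in $\Q(q,\tau)$, with $\tau$ as in \eqref{eq-tau}. Finally we exclude this by reducing modulo $2$.

\subsection{The functional equation}

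The members of $\Av(231,321)$ are sums of permutations of the form $k12\cdots(k-1)$. If the container is not increasing, suppose that its last sum component of length at least two begins in position $c$, has $b$ further entries, and is followed by $a$ entries. If the container is increasing, let $a$ be its size. In either case we may push at the right end, or just before the last $j$ entries for any $1\le j\le a$.

Let $I(w)$ count runs ending with an increasing container, weighted by $w^a$. Let $H(u,v,w)$ count the other runs, weighted by $u^cv^bw^a$. Let $G(u,v)$ count the runs that end with a push not at the right end; these have $a=0$. Put $T(u)=I(u)+H(u,u,u)$. Summing over $j$ gives
\begin{equation}\label{eq-push}
G(u,v)=\frac{uv}{u-v}\bigl(T(u)-I(v)-H(u,u,v)\bigr).
\end{equation}
The ready runs in $H$ are counted by $H_0=(1-w)H-G$, and $H_0=xH+(x/u)H_0-x[u^1]H_0$. The kernel of this equation is
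\[
N(u,w)=(u-x)(1-w)-xu=(1-w-x)(u-\varphi(w)).
\]
Setting $u=\varphi(w)$ gives $[u^1]H_0=G(\varphi(w),v)/(1-w)$, and so
\[
N(u,w)H(u,v,w)=(u-x)G(u,v)-\frac{xu}{1-w}G(\varphi(w),v).
\]
All ready runs are counted, by size of container, by $T_0=(1-u)T-G(u,u)$, and $T_0=1+xT+(x/u)(T_0-f)$. That is, $N(u,u)T(u)=u-xf+(u-x)G(u,u)$. Multiplying \eqref{eq-push} by $(u-v)N(u,v)/(uv)$ and using these two relations gives
\begin{equation}\label{eq-uv}
\frac{(u-v)N(u,v)}{uv}G(u,v)-\frac{xu}{1-v}G(\varphi(v),u)=u-xf+(u-x)(u-v)T(u)-N(u,v)I(v).
\end{equation}

Substitute $u=b(t)$ and $v=b(s/q)=(q-s)/((1+q)(1-s))$, and define $\Gamma\in\Z[[q,t,s]]$ by $G(u,v)=uv(1-qt)(1-s)\Gamma(t,s)$. We have $\varphi(v)=b(qs)$ and
\[
u-v=\frac{(1-q)(s-qt)}{(1+q)(1-qt)(1-s)},\qquad N(u,v)=\frac{q(1-q)(qs-t)}{(1+q)^3(1-qt)(1-s)}.
\]
Put $\kappa=(t-qs)(qt-s)$ and $g=q^3/(1-q)^2$. After multiplication by $(1+q)^4(1-qt)(1-s)/(q(1-q)^2)$, equation \eqref{eq-uv} takes the form
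\begin{equation}\label{eq-Gamma}
\kappa\Gamma(t,s)-g(1-t)^2(1-s)^2\Gamma(qs,qt)=\alpha_0+\alpha_1ts+(s-qt)P_1(t)+(t-qs)P_2(s).
\end{equation}
Here $P_1,P_2$ are one-variable series into which the linear terms have been absorbed, and
\[
\alpha_0=\frac{(1+q)^2(1+q-f)}{(1-q)^2},\qquad \alpha_1=\frac{(1+q)^2(1+q-qf)}{(1-q)^2}.
\]

There are two natural ways to divide by $\kappa$. For $p\in\{q,1/q\}$, define an operator $\Pi_p$ on $\Q((q))[[t,s]]$ by
\[
[t^is^j]\,\Pi_pF=\frac1{q(p-1/p)}\sum_{k\in\Z}p^{|k|}\,[t^{i+1+k}s^{j+1-k}]F.
\]
Comparing coefficients shows that $\Pi_p(\kappa F)=F$. It also shows that $\Pi_p$ annihilates constants and all series of the form $(t-ps)P(t)$ or $(s-pt)P(s)$.

\begin{proposition}\label{prop-Theta}
The equation
\begin{equation}\label{eq-Theta}
\Theta=1+g\,\Pi_{1/q}\bigl((1-t)^2(1-s)^2\Theta(qs,qt)\bigr)
\end{equation}
has a unique solution in $\Z[[q,t,s]]$. It is symmetric in $t$ and $s$, and $\Gamma=\alpha_1\Theta/(1-q^2)$. With $\theta_i=[t^is^i]\Theta$ and $\gamma=g/(1-q^2)$,
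\[
f=(1+q)\frac{1+\gamma\theta_0}{1+q\gamma\theta_0}.
\]
\end{proposition}

\begin{proof}
A monomial $t^as^b$ of $\Theta$ contributes to the right side of \eqref{eq-Theta} multiples of $q^{3+a+b-|k|}$ with $|k|\le\max(a,b)+1$. The right side is therefore a $q$-adic contraction, which gives existence, uniqueness, and symmetry. Applying $\Pi_{1/q}$ to \eqref{eq-Gamma} shows that $(1-q^2)\Gamma/\alpha_1$ solves \eqref{eq-Theta}. The constant term of \eqref{eq-Gamma} gives $\alpha_0=-\gamma\theta_0\alpha_1$, which we solve for $f$.
\end{proof}

As a check, this formula yields the terms $1,1,2,6,22,90,396,1837$.

\subsection{Meromorphic continuation}

For $\rho<1$, let $\F_\rho$ be the field of quotients of those series in $\Z[[q]]$ that are Taylor series of functions meromorphic in $|q|<\rho$. Let $\sigma=\tau/q=-1+\cdots\in\Z[[q]]$, which is a root of
\[
Q(t)=q^3t^2+(1-2q-2q^2+q^3)t+1.
\]

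\begin{proposition}\label{prop-cont}
For every $\rho<1$ we have $\theta_0\in\F_\rho(\sigma)$.
\end{proposition}

\begin{proof}
\emph{A fixed-point system.} Put $\Psi(t,s)=\Theta(q^2t,q^2s)\in\Z[t,s][[q]]$ and
\[
\widetilde\Psi=\frac{(1-q^2t)^2(1-q^2s)^2\Psi(qt,qs)-\Psi(0,0)}{q}.
\]
By symmetry $P_1=P_2$ in \eqref{eq-Gamma}, so that equation becomes
\[
(1-q)^2\kappa\Psi-\widetilde\Psi=\alpha ts+(s-qt)X(t)+(t-qs)X(s)
\]
for some series $X$, where $\alpha=(1-q)^2(1-q^2)$. Write $X[a,b]=(X(a)-X(b))/(a-b)$ and $m(t)=(1-qt)^2(1-q^2t)^2$. Applying $\Pi_q$, and separately setting $s=t/q$, we obtain
\begin{gather}
(1-q)^2\Psi=\Pi_q\widetilde\Psi-\frac{\alpha}{1-q^2}-X[t,qs]-X[s,qt],\label{eq-A}\\
m(t)\Psi(qt,t)-\Psi(0,0)+\alpha t^2+(1-q^2)tX(t)=0.\label{eq-B}
\end{gather}
By \eqref{eq-B}, $X\in\Z[t][[q]]$. Write $X=X_0+X_1t+t^2Z(t)$. Evaluating \eqref{eq-A} at $(qt,t)$ gives
\[
(1-q)^2\Psi(qt,t)=-\frac{tZ(t)+\alpha}{1-q^2}-2X_1+Y(t),
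\]
where
\[
Y(t)=(\Pi_q\widetilde\Psi)(qt,t)+\frac{q^4tZ(q^2t)}{1-q^2}-2qtZ(qt)-q^2t^2Z'(qt).
\]
Substituting this into \eqref{eq-B} gives
\begin{equation}\label{eq-C}
\cK(t)Z(t)=\Phi(t),
\end{equation}
where
\begin{align*}
\cK(t)&=m(t)-(1-q)^2(1-q^2)^2t^2=(1-t)(1-q^3t)Q(t),\\
\Phi(t)&=(1-q)^2(1-q^2)\bigl(\alpha t+(1-q^2)(X_0+X_1t)\bigr)+\frac{J(t)-J(0)}{t},\\
J(t)&=m(t)\bigl((1-q^2)(Y(t)-2X_1)-\alpha\bigr).
\end{align*}
Modulo $q$ the series $\widetilde\Psi$ is linear, so $\Pi_q\widetilde\Psi$ and $Y$ vanish. Hence
\begin{equation}\label{eq-Phi0}
\Phi(t)\equiv X_0+(X_1+\alpha)t\pmod q.
\end{equation}

Now regard $(\alpha,X_0,X_1)$ as free parameters and $(\Psi,Z)$ as unknowns. Replacing $Z$ by $\Phi/\cK$ in \eqref{eq-A}, the system \eqref{eq-A}, \eqref{eq-C} takes the form
\[
(\Psi,Z)=B(q)(\alpha,X_0,X_1)+M(q)(\Psi,Z)
\]
with $B$ and $M$ linear. The matrix of $B$ has entries in $\Z[[q]]$. The matrix of $M$ has entries in $q\Z[[q]]$, with finitely many nonzero in each row. So for parameters in $\Z[[q]]$ the system has a unique solution with coefficients in $\Z[[q]]$. This solution is the corresponding combination of the three \emph{basic solutions}, those whose parameter vectors are the unit vectors.

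Next let $q$ be a complex number with $|q|<1$. Work in the Banach spaces of series normed by $\sum|c_{ij}|8^{-i-j}$. For $|t|\le1/8$ we have $|\cK(t)|\ge(7/8)^4-1/4>0$, so division by $\cK$ is bounded. The maps $\Pi_q$ and $X\mapsto X[t,qs]$ are bounded as well. The maps sending $(\Psi,Z)$ to $\widetilde\Psi$, $Z(qt)$, $Z(q^2t)$, and $Z'(qt)$ are compact. Thus $B$ and $M$ are holomorphic in $|q|<1$, each $M(q)$ is compact, and $M(0)=0$.

The analytic Fredholm theorem~\cite{St} states that if $M$ is a holomorphic family of compact operators on a connected domain and $1-M$ is invertible at some point, then $(1-M)^{-1}$ is meromorphic. So the basic solutions are meromorphic in $|q|<1$, and holomorphic at $0$, with values in these spaces.

\emph{Enlarging the domain in $t$ and $s$.} Let $\cH$ be the ring of $F\in\Z[[q,t,s]]$ such that, for some nonzero polynomial $d\in\mathbb{C}[q]$, the series $dF$ converges for $|q|<\rho$ and $|t|,|s|<1/8$. The basic solutions lie in $\cH$. Let $\cH_j$ be the ring of series $F(q^jt,q^js)/P$, where $F\in\cH$ and $P$ is a product of factors $q$, $\cK(q^it)$, and $\cK(q^is)$ with $i\ge0$. Let $\cH_j^+$ be the subring in which only $i\ge1$ is allowed.

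Both rings contain $\Z[q,t,s]$ and $1/(1-q^2)$. Both are closed under differentiation, under replacing $t$ and $s$ by any of $0$, $q^at$, $q^as$ with $a\ge0$, and under exact division by $t$, $s$, $t-qs$, or $s-qt$. They are therefore closed under $\Pi_q$. Indeed, if $F(0,0)=0$ then
\[
\kappa\,\Pi_qF=F-\frac{(t-qs)F(t,qt)}{(1-q^2)t}-\frac{(s-qt)F(qs,s)}{(1-q^2)s},
\]
because the right side vanishes on both lines of $\kappa=0$ and has the same image under $\Pi_q$ as $F$. Finally, $F\in\cH_j$ implies $F(qt,qs)\in\cH_{j+1}^+$.

Suppose that a basic solution has $\Psi,Z\in\cH_j$. Then $\widetilde\Psi$, $Y$, and $\Phi$ lie in $\cH_{j+1}^+$. By \eqref{eq-C} we get $Z\in\cH_{j+1}$, and then $\Psi\in\cH_{j+1}$ by \eqref{eq-A}. By induction, for every $j\ge1$ we can write
\[
\Phi(t)=\frac{F(q^jt)}{q^eP(t)},
\]
where $F\in\cH$ and $P$ is a product of factors $\cK(q^it)$ with $i\ge1$. Such a $P$ is a unit of $\Z[t][[q]]$. So $\Phi\in\Z[t][[q]]$, and we may substitute $t=1$ or $t=\sigma$.

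We claim that $\Phi(1),\Phi(\sigma)\in\F_\rho(\sigma)$. The series $\eta=q^j\sigma$ satisfies
\[
\eta^2+q^{j-3}(1-2q-2q^2+q^3)\eta+q^{2j-3}=0.
\]
Take $j\ge4$ so large that $\rho^j<1/10$ and both roots of this quadratic have modulus below $1/10$ for $|q|<\rho$. Then $\eta^n=A_n+B_n\eta$, where $A_n,B_n\in\Z[q]$ tend to $0$ in the $q$-adic sense and are $O(n10^{-n})$ on $|q|<\rho$. Writing $F=\sum F_nt^n$, both $\sum F_nA_n$ and $\sum F_nB_n$ lie in $\F_\rho$, and so does $F(q^j)$. The claim follows.

\emph{Conclusion.} For the solution that comes from $\Theta$ we have $Z\in\Z[t][[q]]$. Since $\cK(1)=\cK(\sigma)=0$, equation \eqref{eq-C} gives $\Phi(1)=\Phi(\sigma)=0$. These are two linear equations for $(\alpha,X_0,X_1)$ with coefficients in $\F_\rho(\sigma)$. By \eqref{eq-Phi0} they reduce modulo $q$ to $X_0\pm(X_1+\alpha)=0$, so they determine $X_0$ and $X_1$ from $\alpha\in\Z[q]$. Hence $X_0,X_1\in\F_\rho(\sigma)$, and so $\theta_0=\Psi(0,0)\in\F_\rho(\sigma)$.
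\end{proof}

\subsection{Two arithmetic lemmas}

The first lemma is a known variant of the P\'olya--Carlson theorem. For Hankel determinants of quotients of integer series, see Cantor~\cite{Ca} and Dress~\cite{Dr}.

\begin{lemma}\label{lem-polya}
Let $A$ be meromorphic in the unit disc, and suppose that its expansion at $0$ is a quotient of two elements of $\Z[[q]]$. If $A$ is D-finite, then $A\in\Q(q)$.
\end{lemma}

\begin{proof}
After multiplying by a power of $q$, write $A=N/D=\sum a_nq^n$ with $N,D\in\Z[[q]]$ and $d=D(0)\ne0$. Let $h_n=\det(a_{i+j})_{0\le i,j\le n}$. Consider the integer matrix whose rows are the coefficients, modulo $q^{2n+1}$, of $q^iD$ for $0\le i<n$ and of $q^iN$ for $0\le i\le n$. Dividing every row by $D$ shows that its determinant is $\pm d^{2n+1}h_n$. Thus $d^{2n+1}h_n\in\Z$.

P\'olya's inequality~\cite{Po} states that if $\sum a_nz^{-n-1}$ extends holomorphically to the connected complement of a compact set of capacity $c$, then $\limsup|h_n|^{1/n^2}\le c$. Being D-finite, $A$ has finitely many poles in the disc and continues across some arc of the unit circle. So we may take the compact set to be the closed unit disc with a small disc about a boundary point removed, together with finitely many points. Its capacity is less than $1$. Hence $h_n=0$ for all large $n$, and $A$ is rational by Kronecker's criterion.
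\end{proof}

\begin{lemma}\label{lem-mod2}
The series $\theta_0$ does not belong to $\Q(q,\sigma)$.
\end{lemma}

\begin{proof}
We first show that $\theta_0$ is not rational modulo $2$. Extract the coefficient of $t^is^i$ in \eqref{eq-Theta}. By symmetry the terms $k$ and $-k$ in $\Pi_{1/q}$ cancel modulo $2$. Also $(1-t)^2\equiv1+t^2$, and the two off-diagonal coefficients of $\Theta$ that remain are equal. So over the field with two elements,
\[
\theta_0=1+\gamma q^2\theta_1,\qquad \theta_i=\gamma\bigl(q^{2i+2}\theta_{i+1}+q^{2i-2}\theta_{i-1}\bigr)\quad(i\ge1),
\]
where $1/\gamma=(1+q)^4/q^3$ is a Laurent polynomial of degree $1$.

Suppose that $d\theta_0$ is a polynomial for some nonzero polynomial $d$. Then every $d\theta_i$ is both a Laurent polynomial and a power series, so it is a polynomial. Moreover
\[
\deg d\theta_{i+1}\le\max(\deg d\theta_i-2i-1,\ \deg d\theta_{i-1}-4).
\]
Hence $\theta_i=0$ for large $i$. Running the recurrence backward gives $\theta_1=\theta_0=0$, which contradicts the first equation.

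Now suppose that $\theta_0\in\Q(q,\sigma)$. Then $2^kd\theta_0=a+b\sigma$ for some $k\ge0$ and $a,b,d\in\Z[q]$ with $d\not\equiv0\pmod2$. Since $Q(t)\equiv(t+1)(q^3t+1)\pmod 2$, we have $\sigma\equiv1\pmod2$. Define
\[
\sigma_0=1,\qquad \sigma_{n+1}=\sigma_n-\frac{Q(\sigma_n)}{1+q^3}.
\]
If $\sigma_n\equiv\sigma\pmod2$, then $Q(\sigma_n)$ is $\sigma_n-\sigma$ times a series congruent to $1+q^3$ modulo $2$. By induction, $\sigma_n\equiv\sigma\pmod{2^{n+1}}$. Choose $e$ with $(1+q^3)^e\sigma_k\in\Z[q]$. Then $2^k(1+q^3)^ed\theta_0$ is congruent to a polynomial modulo $2^{k+1}$. So $\theta_0$ is rational modulo $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DF}]
The discriminant of $Q$ is $(1-q)^2R^2$, where
\[
R^2=1-2q-5q^2-2q^3+q^4=(1+q)^4(1-6x+x^2).
\]
This polynomial has a simple zero $q_0\in(0,1/3)$, so $R\notin\F_\rho$ for $\rho>1/3$. By Propositions~\ref{prop-Theta} and~\ref{prop-cont}, for each such $\rho$ there are unique $A,B\in\F_\rho$ with $f=A+BR$. By uniqueness they do not depend on $\rho$, so they are meromorphic in the unit disc.

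Suppose that $f$ is D-finite. Continuing around $q_0$ shows that $A-BR$ satisfies the same linear differential equation, so $A$ and $B$ are D-finite. By Lemma~\ref{lem-polya} they are rational. Then $f$, and with it $\theta_0$, belongs to $\Q(q,\sigma)$. This contradicts Lemma~\ref{lem-mod2}.
\end{proof}

\section{Concluding Remarks}

The part of \cite[Conjecture 5.4]{AHPSV} that remains open is the differential transcendence of the generating function of $\Av(4231,4321)$. Section~\ref{sec-fourth} continues this function up to the circle $|q|=1$, but it gives no control of the boundary behavior, which is what Proposition~\ref{prop-criterion} needs. Lemma~\ref{lem-polya} cannot be extended to nonlinear equations, as $\sum_{n\in\Z}q^{n^2}$ shows.

The simplification modulo $2$ in Lemma~\ref{lem-mod2} has a combinatorial counterpart. The class $\Av(4231,4321)$ is closed under inverses, so its generating function agrees modulo $2$ with that of its involutions. Barnabei, Castronuovo, and Silimbani~\cite{BCS} have expressed the latter as a continued fraction.

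\end{document}
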